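\documentclass[11pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the dichotomy of stable radial solutions]
{A short proof of the dichotomy of stable radial solutions of $-\Delta u=f(u)$ outside a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\geq 2$ and $f\in C^1(\mathbb{R})$. Villegas proved that a stable radial solution of $-\Delta u=f(u)$ in $\mathbb{R}^N\setminus B_1$ is either large or small at infinity, the two types being delimited by the sharp exponents $2-N/2\pm\sqrt{N-1}$. We give a short, self-contained proof. From $u_r$ and a positive solution of the linearized equation we form two functions $y,z$ with $r(yz)'=\sqrt{N-1}\,(y^2+z^2)$. The eventual sign of $yz$ decides the type of the solution, and the estimates for both types follow from the same calculus lemma.
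\end{abstract}

\maketitle

\section{Introduction and main results}

We consider radial solutions $u\in C^2(\mathbb{R}^N\setminus B_1)$ of
\begin{equation}\label{mainequation}
-\Delta u=f(u) \ \ \mbox{ in } \mathbb{R}^N\setminus B_1,
\end{equation}
with $N\geq 2$, $f\in C^1(\mathbb{R})$ and $B_1$ the open unit ball. We regard $u$ as a function of $r=|x|$, with derivatives $u_r$ and $u_{rr}$. Stability of $u$ means that
$$Q_u(v):=\int_{\mathbb{R}^N\setminus\overline{B_1}}\left(|\nabla v|^2-f'(u)v^2\right)dx\geq 0 \quad\mbox{for all } v\in C^1_c(\mathbb{R}^N\setminus\overline{B_1}).$$

The exterior problem arises in the study of entire solutions of
\begin{equation}\label{space}
-\Delta u=g(u) \ \ \mbox{ in } \mathbb{R}^N,\qquad g\in C^1(\mathbb{R}).
\end{equation}
Such a solution is stable outside a compact set if the corresponding quadratic form is nonnegative on $C^1_c(\mathbb{R}^N\setminus\overline{B_{R_0}})$ for some $R_0>0$. Solutions of finite Morse index have this property.

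Farina \cite{farina1,farina2} classified stable solutions of (\ref{space}) for power and exponential nonlinearities, and Dupaigne and Farina \cite{dupaignefarina} treated more general convex ones. For radial solutions, Cabr\'e and Capella \cite{cabrecapella} showed that bounded stable solutions of (\ref{space}) are constant when $N\leq 10$, under a generic condition on $g$. Villegas \cite{entire} removed that condition and found sharp lower bounds at infinity. Recent results on the set of stable radial solutions for convex $g$ are due to Miyamoto and Naito \cite{miyamotonaito}.

For (\ref{mainequation}), Villegas \cite{dichotomy} discovered the dichotomy stated below, and our purpose is to give a simpler proof of it. Throughout the paper
$$k=\sqrt{N-1},\qquad \alpha_\pm=2-\frac N2\pm k .$$
Since $2\alpha_+=(3-k)(1+k)$, the exponent $\alpha_+$ is positive for $N\leq 9$, zero for $N=10$ and negative for $N\geq 11$. Since $2\alpha_-=(1-k)(3+k)$, the exponent $\alpha_-$ is zero for $N=2$ and negative for $N\geq 3$.

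\begin{theorem}[{\cite[Th. 1.1]{dichotomy}}]\label{main}
For $N\geq 2$ and $f\in C^1(\mathbb{R})$, every stable radial solution $u$ of (\ref{mainequation}), bounded or not, has a limit $u_\infty\in[-\infty,+\infty]$ as $r\to\infty$, and exactly one of the following holds.

\smallskip
\noindent $(L)$ For some $M>0$ and $r_0\geq 1$, and all $r\geq r_0$,
$$
\begin{array}{rll}
|u(r)| & \geq M r^{\alpha_+} & \mbox{ if } 2\leq N\leq 9,\\
|u(r)| & \geq M \log r & \mbox{ if } N=10,\\
|u(r)-u_\infty| & \geq M r^{\alpha_+} & \mbox{ if } N\geq 11.
\end{array}
$$

\noindent $(S)$ For some $M>0$,
$$
\begin{array}{rll}
|u(r)| & \leq M\log r & \mbox{ for all } r\geq 2, \mbox{ if } N=2,\\
|u(r)-u_\infty| & \leq M r^{\alpha_-} & \mbox{ for all } r\geq 1, \mbox{ if } N\geq 3.
\end{array}
$$
\end{theorem}

The remaining main results of \cite{dichotomy} follow with little extra work.

\begin{theorem}[{\cite[Th. 1.2]{dichotomy}}]\label{bounded}
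In Theorem \ref{main}, assume also that $N\geq 3$ and that $u$ is bounded. Then exactly one of the following holds.

\smallskip
\noindent $(L')$ $N\geq 11$, $u$ satisfies $(L)$, and $|\nabla u|\notin L^p(\mathbb{R}^N\setminus\overline{B_1})$ whenever $1\leq p\leq N/(1-\alpha_+)$.

\smallskip
\noindent $(S')$ $u$ satisfies $(S)$, and $|\nabla u|\in L^p(\mathbb{R}^N\setminus\overline{B_1})$ whenever $N/(1-\alpha_-)<p\leq\infty$.

\smallskip
\noindent Both ranges contain $p=2$.
\end{theorem}

\begin{corollary}[{\cite[Cor. 1.3 and 1.4]{dichotomy}}]\label{outside}
The conclusion of Theorem \ref{main} holds for radial solutions of (\ref{space}) that are stable outside a compact set. If such a solution is bounded and $N\geq 3$, so does the conclusion of Theorem \ref{bounded}.
\end{corollary}

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{dichotomy} (see \cite{nonenergy} for the same method in a punctured ball). It starts from the weighted stability inequality of \cite{cabrecapella} and separates two cases by a variational condition. In each case it builds a piecewise defined test function, bounds the integral of $u_r^{-2}$ or of $u_r^2$ over $[r,2r]$, and sums over dyadic intervals. A further argument gives the eventual monotonicity of $u$.

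Here stability is used only to obtain a positive solution $\varphi$ of the linearized equation. We then set
\begin{equation}\label{yz}
y=r^{N/2-1}u_r,\qquad z=\frac{r^{N/2}}{k}\left(u_{rr}-\frac{\varphi'}{\varphi}\,u_r\right),
\end{equation}
and everything follows from the identity
\begin{equation}\label{identity}
r\,(yz)'=k\,(y^2+z^2).
\end{equation}
It shows at once that, for nonconstant $u$, the product $yz$ eventually has a strict sign, so that $u$ is eventually monotone. The solution is {\it large} if this sign is positive and {\it small} if it is negative. Replacing $(y,z)$ by $(1/y,-1/z)$ preserves (\ref{identity}) and reverses the sign, so a single estimate serves for both types. The weighted stability inequality, its test functions and the dyadic sums are not needed.

The tools are classical. Lemma \ref{jacobi} is Jacobi's conjugate point condition, (\ref{identity}) is an identity of Picone type, and taking reciprocals is a usual device for Riccati equations; see \cite[Ch. XI]{hartman} for this circle of ideas. The equation (\ref{derivative}) for $u_r$ is also the starting point of \cite{cabrecapella,entire,dichotomy}, and the idea of bounding $u_r^{-2}$ on average to get a lower bound is Villegas's. Dividing a derivative of $u$ by a positive solution of the linearized equation is familiar from work on De Giorgi's conjecture \cite{bcn,ghoussoubgui,ambrosiocabre}. Deciding between growth and decay by the sign of a flux is a standard Phragm\'en--Lindel\"of argument, as in \cite{fkp}. Our contribution is to combine these ideas into a proof of Theorem \ref{main}.

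\section{Proof of the main results}

Until Subsection \ref{proofs}, $u$ is a nonconstant stable radial solution of (\ref{mainequation}). Let $\varphi$ be the solution on $[1,\infty)$ of the linear problem
\begin{equation}\label{linearized}
(r^{N-1}\varphi')'=-r^{N-1}f'(u)\varphi,\qquad \varphi(2)=0,\quad \varphi'(2)=1 .
\end{equation}

\begin{lemma}\label{jacobi}
The function $\varphi$ is positive on $(2,\infty)$.
\end{lemma}

\noindent\textbf{Proof.}
By mollification, $Q_u\geq 0$ on Lipschitz functions with compact support in $\mathbb{R}^N\setminus\overline{B_1}$. Suppose that $\varphi(b)=0$ for some $b>2$, and let $v=\varphi\chi_{[2,b]}$. For every radial $\psi$ in this class, an integration by parts shows that the bilinear form of $Q_u$ satisfies
$$Q_u(v,\psi)=|\partial B_1|\,\big[r^{N-1}\varphi'\psi\big]_2^b .$$
In particular $Q_u(v)=0$. If $\psi(2)=1$ and $\psi(b)=0$, then $Q_u(v,\psi)<0$, so $Q_u(v+t\psi)<0$ for small $t>0$. This contradicts stability. \qed

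\medskip
Thus (\ref{yz}) defines $y$ and $z$ on $(2,\infty)$.

\begin{lemma}\label{sign}
Identity (\ref{identity}) holds, and $yz$ has no zero in $[a,\infty)$ for some $a>2$. Hence $u$ is monotone on $[a,\infty)$, and $u_\infty\in[-\infty,+\infty]$ exists.
\end{lemma}

\noindent\textbf{Proof.}
The equation $u_{rr}+(N-1)u_r/r=-f(u)$ shows that $u\in C^3$, and its derivative is
\begin{equation}\label{derivative}
(r^{N-1}u_{rr})'=-r^{N-1}f'(u)u_r+k^2r^{N-3}u_r .
\end{equation}
Let $\sigma=u_r/\varphi$ and $w=r^{N-1}(\varphi u_{rr}-\varphi'u_r)=r^{N-1}\varphi^2\sigma'$. By (\ref{linearized}) and (\ref{derivative}), $w'=k^2r^{N-3}\varphi u_r$. Since $kz=r^{N/2}\varphi\sigma'$ and $kyz=\sigma w$,
$$kr(yz)'=r\sigma w'+r\sigma'w=k^2r^{N-2}u_r^2+r^N\varphi^2\sigma'^2=k^2(y^2+z^2).$$

If $y=z=0$ at some point, then $u_r=u_{rr}=0$ there, and uniqueness for the linear equation (\ref{derivative}) gives $u_r\equiv 0$, which is excluded. So $yz$ is strictly increasing and has at most one zero. Finally, $u_r\neq 0$ wherever $yz\neq 0$. \qed

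\medskip
We fix this $a$ and write $I_\alpha(r,R)=\int_r^R s^{\alpha-1}ds$. The next lemma will be applied to both types of solutions.

\begin{lemma}\label{calculus}
Let $Y,Z\in C^1([a,\infty))$ be such that
\begin{equation}\label{decreasing}
X:=YZ>0,\qquad rX'=-k(Y-Z)^2 .
\end{equation}
Given $\alpha\in\mathbb{R}$, there is $K>0$ such that, for all $r\geq a$ and $R\geq 2r$,
$$\int_r^R |Y|\,s^{\alpha-1}ds\leq K I_\alpha(r,R),\qquad
\int_r^R \frac{s^{\alpha-1}}{|Y|}\,ds\geq \frac{I_\alpha(r,R)}{K}.$$
\end{lemma}

\noindent\textbf{Proof.}
The function $X$ is positive and nonincreasing, and $k\geq 1$. So, with $C=1+2X(a)$, at every $s\geq a$ we have
\begin{equation}\label{pointwise}
|Y|\leq 1+Y^2\leq 1+2YZ+(Y-Z)^2\leq C-sX'.
\end{equation}
The interval $[r,R]$ contains $[r,2r]$ and $[R/2,R]$, so $\max\{r^\alpha,R^\alpha\}\leq C_\alpha I_\alpha(r,R)$ with $C_\alpha$ depending only on $\alpha$. Therefore
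\begin{equation}\label{tail}
\int_r^R(-X')\,s^\alpha ds\leq C_\alpha\big(X(r)-X(R)\big)I_\alpha(r,R).
\end{equation}
Now (\ref{pointwise}) and (\ref{tail}) give the first inequality with $K=C+C_\alpha X(a)$. The second follows from the first and the Cauchy--Schwarz inequality
$$I_\alpha(r,R)^2\leq\int_r^R |Y|\,s^{\alpha-1}ds\int_r^R \frac{s^{\alpha-1}}{|Y|}\,ds .$$
This proves the lemma. \qed

\subsection{Large solutions}

These correspond to the positive sign in Lemma \ref{sign}.

\begin{proposition}\label{large}
If $yz>0$ on $[a,\infty)$, then $(L)$ holds.
\end{proposition}

\noindent\textbf{Proof.}
Take $Y=r^k/y$ and $Z=r^k/z$. Then $X=r^{2k}/(yz)>0$, and (\ref{identity}) gives $rX'=2kYZ-k(Y^2+Z^2)$, which is (\ref{decreasing}). Since $u$ is monotone on $[a,\infty)$ and $|u_r|=r^{\alpha_+-1}/|Y|$, Lemma \ref{calculus} yields
\begin{equation}\label{lower}
|u(R)-u(r)|\geq K^{-1}\int_r^R s^{\alpha_+-1}ds\qquad (r\geq a,\ R\geq 2r).
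\end{equation}
If $N\leq 10$, take $r=a$. The integral is $(R^{\alpha_+}-a^{\alpha_+})/\alpha_+$ for $N\leq 9$ and $\log(R/a)$ for $N=10$, so $(L)$ holds for large $R$. If $N\geq 11$, let $R\to\infty$ to get $|u_\infty-u(r)|\geq r^{\alpha_+}/(K|\alpha_+|)$ for $r\geq a$. \qed

\subsection{Small solutions}

The negative sign is treated in the same way.

\begin{proposition}\label{small}
If $yz<0$ on $[a,\infty)$, then $(S)$ holds.
\end{proposition}

\noindent\textbf{Proof.}
Take $Y=r^ky$ and $Z=-r^kz$. Then $X=-r^{2k}yz>0$, and (\ref{identity}) again gives $rX'=2kYZ-k(Y^2+Z^2)$. Since $|u_r|=r^{\alpha_--1}|Y|$, Lemma \ref{calculus} yields
\begin{equation}\label{upper}
|u(R)-u(r)|\leq K\int_r^R s^{\alpha_--1}ds\qquad (r\geq a,\ R\geq 2r).
\end{equation}
If $N=2$, take $r=a$ to get $|u(R)|\leq|u(a)|+K\log(R/a)$ for $R\geq 2a$. If $N\geq 3$, let $R\to\infty$ to see that $u_\infty$ is finite and $|u_\infty-u(r)|\leq Kr^{\alpha_-}/|\alpha_-|$ for $r\geq a$. The remaining radii in $(S)$ lie in a compact interval, on which it suffices to enlarge $M$. \qed

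\subsection{Proofs of Theorems \ref{main} and \ref{bounded} and Corollary \ref{outside}}\label{proofs}

Constant solutions satisfy $(S)$, and also $(S')$ if $N\geq 3$. We may therefore keep assuming that $u$ is not constant.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
By Lemma \ref{sign}, $u_\infty$ exists and one of Propositions \ref{large} and \ref{small} applies. The alternatives exclude each other. For $N=2$ this is because $\log r=o(r^2)$. For $3\leq N\leq 10$, $u$ is bounded in $(S)$ and unbounded in $(L)$. For $N\geq 11$, it is because $\alpha_-<\alpha_+$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{bounded}.}
Suppose that $yz>0$ on $[a,\infty)$. Then $(L)$ holds, and boundedness forces $N\geq 11$. By (\ref{lower}), the mean of $|u_r|$ over $[r,2r]$ is at least $cr^{\alpha_+-1}$, with $c>0$ independent of $r\geq a$. For $1\leq p\leq N/(1-\alpha_+)$, Jensen's inequality gives
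$$\int_r^{2r}s^{N-1}|u_r(s)|^p\,ds\geq c^p\,r^{N-p(1-\alpha_+)}\geq c^p\qquad (r\geq a).$$
Hence $|\nabla u|\notin L^p$, and $(L')$ holds.

Suppose that $yz<0$ on $[a,\infty)$. Then $(S)$ holds. Note that $N/(1-\alpha_-)<2$, because $k>1$. Let $N/(1-\alpha_-)<p\leq 2$, so that $\beta:=N-p(1-\alpha_-)<0$. By (\ref{pointwise}),
$$r^{N-1}|u_r|^p=r^{\beta-1}|Y|^p\leq r^{\beta-1}(1+Y^2)\leq Cr^{\beta-1}-X',$$
which is integrable on $[a,\infty)$. To cover $2<p\leq\infty$, it is enough to bound $u_r$. Given $r\geq 1$, the mean value theorem provides $s\in(r,r+1)$ with $|u_r(s)|\leq 2\|u\|_\infty$. Integrating $(r^{N-1}u_r)'=-r^{N-1}f(u)$ over $[r,s]$ gives $|u_r(r)|\leq 2^{N-1}(2\|u\|_\infty+\|f(u)\|_\infty)$. Thus $(S')$ holds. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{outside}.}
Apply the two theorems to $u(R_0\,\cdot)$, which is a stable solution of (\ref{mainequation}) with $f=R_0^2g$. Since $u\in C^2(\mathbb{R}^N)$, undoing the dilation only changes $M$ and $r_0$. \qed

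\section{Optimality of the main results and final remarks}

The exponents cannot be improved. Villegas \cite[Ex. 3.1]{dichotomy} showed that $r^\alpha$ (replaced by $\log r$ when $\alpha=0$) solves (\ref{mainequation}) for a suitable $f\in C^1(\mathbb{R})$, and that it is stable exactly when $\alpha\notin(\alpha_-,\alpha_+)$.

\medskip
\textbf{Remark 1.} The two extremal examples are equality cases in our argument. For $\alpha=\alpha_\pm$ one has $f'(u)=(N-2)^2/(4r^2)$. Any positive solution of the linearized equation may serve as $\varphi$ in (\ref{yz}), and we can take $\varphi=r^{1-N/2}$. Then $y$ is a multiple of $r^{\pm k}$ and $z=\pm y$. Hence $Y=Z$, and the monotone quantity $X$ is constant.

\medskip
\textbf{Remark 2.} The proof gives slightly more than Theorem \ref{main}: in each line of $(L)$ and $(S)$, the left-hand side divided by $r^{\alpha_\pm}$ or $\log r$, as appropriate, has a limit as $r\to\infty$. This limit lies in $(0,\infty]$ for large solutions and in $[0,\infty)$ for small ones.

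To see this for nonconstant $u$, let $\ell=\lim_{r\to\infty}\sqrt{X(r)}$ and $\varepsilon(r)=X(r)-\ell^2$. Since $\sqrt X$ lies between $|Y|$ and $|Z|$, at every $s\geq r$ we have
$$(|Y|-\ell)^2\leq 2(Y-Z)^2+2(\sqrt X-\ell)^2\leq -2sX'+2\varepsilon(r),$$
and the same holds for $Z$. Let $\langle\cdot\rangle$ denote the mean over $[r,R]$ with respect to $s^{\alpha-1}ds$, where $\alpha=\alpha_+$ for large solutions and $\alpha=\alpha_-$ for small ones. By (\ref{tail}) and the Cauchy--Schwarz inequality, $\langle|Y|\rangle$ and $\langle|Z|\rangle$ tend to $\ell$ as $r\to\infty$, uniformly in $R\geq 2r$. Moreover $\langle|Y|^{-1}\rangle\geq\langle|Y|\rangle^{-1}$, and if $\ell>0$ then $|Y|^{-1}=|Z|/X\leq|Z|/\ell^2$. Thus $\langle|Y|^{-1}\rangle\to 1/\ell\in(0,\infty]$ in the same sense. Consequently $|u(R)-u(r)|/I_\alpha(r,R)$ tends to $1/\ell$ for large solutions and to $\ell$ for small ones, uniformly in $R\geq 2r$. The claim follows on letting first $R\to\infty$ and then $r\to\infty$.

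\end{document}
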